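% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\hsize=5.2in
\vsize=6.8in
\def\re{\operatorname{Re}}

\centerline {\bf ON THE CONTINUITY CONSTANTS OF RIGID INCLUSIONS}
\centerline {\bf OF VON NEUMANN ALGEBRAS}
\vskip .1in

\topmatter
\abstract We show that any inclusion of finite von Neumann algebras
$B\subset N$ splits, along a canonical projection, into a rigid part
and a part on which almost central vectors can be orthogonal to all
$B$-central vectors. On arbitrarily large corners of the rigid part,
one finite set controls the distance to the $B$-central vectors
{\it linearly}. For separable $N$, it follows that the mere existence
of non-zero $B$-central vectors forces a rigid corner, and that
uniform local weak rigidity implies rigidity, as asked by Peterson and
Popa. It also follows that the Connes-Jones inequality holds for all
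rigid inclusions of II$_1$ factors that are irreducible or regular.
\endabstract
\endtopmatter

\document

Let $N$ be a finite von Neumann algebra with a normal faithful tracial
state $\tau$, and let $B\subset N$ be a von Neumann subalgebra. In any
Hilbert $N$-bimodule $\Cal H$, we denote by $P$ the orthogonal
projection onto the $B$-central vectors. A vector $\xi\in \Cal H$ is
{\it $\delta$-tracial} if the functionals $\langle \cdot\,\xi,\xi\rangle$
and $\langle \xi\,\cdot,\xi\rangle$ are within $\delta$ of $\tau$ in
norm, and {\it tracial} if both equal $\tau$. The relative property (T)
of $B\subset N$ can be expressed in three ways:

\vskip .05in \noindent {\bf (0.1)}. $\forall \varepsilon>0$,
$\exists F\subset N$ finite and $\delta>0$ such that
$\|\xi-P\xi\|\leq \varepsilon$ for every $\delta$-tracial vector $\xi$
with $\|y\xi-\xi y\|\leq \delta$, $\forall y\in F$.

\vskip .05in \noindent {\bf (0.2)}. $\exists F\subset N$ finite and
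$\delta>0$ such that, if a bimodule has a $\delta$-tracial unit vector
$\xi$ with $\|y\xi-\xi y\|\leq\delta$, $\forall y\in F$, then it has a
non-zero $B$-central vector.

\vskip .05in \noindent {\bf (0.3)}. $\exists F\subset N$ finite and
$K>0$ such that $\|\xi-P\xi\|\leq K\max_{y\in F}\|y\xi-\xi y\|$ for
every vector $\xi$ in every bimodule.
\vskip .05in

Condition $(0.1)$ is Popa's definition of a {\it rigid} inclusion
([P1]). Condition $(0.2)$, which we call {\it weak rigidity}, has no
continuity constants at all. Condition $(0.3)$ has the best possible
ones: a single finite set, a linear rate, and no traciality assumption.
Clearly $(0.3)\implies(0.1)\implies(0.2)$.

When $B=N$ is a II$_1$ factor, the three conditions are equivalent by
work of Connes and Jones ([CJ], Proposition 1). See ([Pe], [T]) for
further characterizations in this case, and ([HJK]) for the use of the
finite sets in $(0.3)$, which are called Kazhdan tuples there.

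For inclusions, the basic result is due to Peterson and Popa ([PP]),
following Jolissaint's theorem for pairs of groups ([Jo]). They showed
that $B\subset N$ is rigid as soon as the central vector in $(0.2)$ can
be taken $\varepsilon$-tracial, for every $\varepsilon>0$, with $F$ and
$\delta$ depending on $\varepsilon$. They deduced $(0.2)\implies(0.1)$
when $N$ is a factor, $B'\cap N\subset B$ and the normalizer
$\Cal N_N(B)$ has trivial relative commutant. They also stated, without
proof, that $B'\cap N\subset B$ is not needed. Their corollary underlies
Ioana's ergodic-theoretic criterion for rigidity ([I]). For general
inclusions they asked ([PP], Remark 5.3$^\circ$) whether rigidity
follows from {\it uniform local weak rigidity}, i.e., from the weak
rigidity of $pBp\subset pNp$ for all non-zero projections $p$ in $B$ or
in $B'\cap N$. As for the continuity constants, it is known that the
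traciality of $\xi$ can be omitted from $(0.1)$ when $N$ is a II$_1$
factor ([AP], 14.5). We know of no earlier linear estimate for general
rigid inclusions.

In this paper we determine what $(0.2)$ means for a separable
inclusion, and we show that it already implies $(0.3)$ on a corner.
Both facts come from the following decomposition. We write
$\Cal Z=\Cal N_N(B)'\cap N$, and {\it separable} refers to the norm
$\|\cdot\|_2$.

\proclaim{Theorem 1} For any inclusion $B\subset N$ as above, there is
a unique projection $z\in\Cal Z$ with the following two properties:
\vskip .05in \noindent {\bf (1.1)}. For every $\varepsilon>0$ there
exist a projection $p\in\Cal Z$ with $p\leq z$ and
$\tau(z-p)\leq\varepsilon$, a finite set $F\subset N$ and $K>0$ such
that
$$
\|(\xi-P\xi)p\|\leq K\max_{y\in F}\|y\xi-\xi y\|
$$
for every vector $\xi$ in every Hilbert $N$-bimodule.
\vskip .05in \noindent {\bf (1.2)}. For every finite $F\subset N$ and
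$\delta>0$ there is a Hilbert $N$-bimodule $\Cal H$ with a tracial
vector $\xi$ such that $\|y\xi-\xi y\|\leq\delta$, $\forall y\in F$, and
$(P\xi)(1-z)=0$. If $N$ is separable, one can arrange that
$\eta(1-z)=0$ for all $B$-central vectors $\eta\in\Cal H$.
\vskip .05in \noindent Moreover, $B\subset N$ is rigid if and only if
$z=1$.
\endproclaim

\proclaim{Corollary 2} Let $N$ be separable. Then $B\subset N$ is
weakly rigid if and only if $Bp\subset pNp$ satisfies $(0.3)$ for some
non-zero projection $p\in\Cal Z$. Also, the following are equivalent:
\vskip .05in \noindent {\bf (2.1)}. $B\subset N$ is rigid.
\vskip .05in \noindent {\bf (2.2)}. $Bp\subset pNp$ is weakly rigid for
every non-zero projection $p\in\Cal Z$.
\vskip .05in \noindent {\bf (2.3)}. For every $\varepsilon>0$ there is
a projection $p\in\Cal Z$ with $\tau(p)\geq 1-\varepsilon$ such that
$Bp\subset pNp$ satisfies $(0.3)$.
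\vskip .05in \noindent In particular, uniform local weak rigidity
implies rigidity.
\endproclaim

\proclaim{Corollary 3} If $\Cal Z$ is finite dimensional, then
$B\subset N$ is rigid if and only if it satisfies $(0.3)$. If
$\Cal Z=\Bbb C$ and $N$ is separable, then $(0.1)$, $(0.2)$ and $(0.3)$
are equivalent.
\endproclaim

Note that $\Cal Z=\Bbb C$ whenever $B'\cap N$ is a factor, and whenever
$B$ is regular in a factor $N$. For separable $N$, Theorem 1 contains
the theorem of ([PP]) quoted above, because a vector with
$\eta(1-z)=0$ cannot be $\varepsilon$-tracial for
$\varepsilon<\tau(1-z)$. The cut-down by $p$ in $(1.1)$ cannot be
avoided in general. The cases that remain open are listed in Remarks 8.

The proof has three steps. First, the densities of the $B$-central
parts of almost central vectors accumulate on a compact commutative
semigroup, and $z$ is its smallest element. A category argument then
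gives $(1.2)$. Second, we consider tracial vectors that are as far as
possible from being $B$-central, subject to a penalty for not commuting
with a finite set. Perturbing them in the direction of an arbitrary
vector $\zeta$ gives a linear estimate for $\zeta-P\zeta$, with an error
term governed by a positive operator of small trace. Third, we absorb
this error by averaging over countably many unitaries of $B$, and we
encode these unitaries in finitely many elements of $N$.

The idea of tensoring with ever more central vectors is taken from the
infinite products in ([PP]). We replace the products by Baire's
theorem, as was done for group representations in ([KP]). The
perturbation in the second step is the infinitesimal form of the Markov
semigroup of an inner derivation (cf. [S], [Pe]). The passage to a
large corner was suggested by Nikishin's factorization theorem ([N]).
The encoding is done in the Appendix. It uses finite dimensional
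representations of a Kazhdan group, a device familiar from ([W]).

\vskip .1in
\noindent
{\it Proof of Theorem 1}. Put $Q=B'\cap N$ and $\Cal N=\Cal N_N(B)$, and
let $E$ be the $\tau$-preserving expectation onto $Q$. Since $\Cal N$
contains $\Cal U(B)$ and $\Cal U(Q)$, the algebra $\Cal Z$ lies in the
center of $Q$. It contains the center of $N$. For a vector $\xi$ and a
finite set $F\subset N$ we write
$$
\xi_0=P\xi,\quad \xi'=\xi-P\xi,\quad [y,\xi]=y\xi-\xi y,\quad
|\xi|_F^2=\sum_{y\in F}\|[y,\xi]\|^2 .
$$
Recall that $\xi_0$ is the only $B$-central vector in the closed convex
hull of $\{b\xi b^*\mid b\in\Cal U(B)\}$. Thus $P$ commutes with bounded
$B$-bimodule maps, in particular with the left and right actions of
$Q$. It also commutes with $\xi\mapsto u\xi u^*$ for $u\in\Cal N$. If
$\eta$ is $B$-central, then $P(x\eta)=E(x)\eta$ for all $x\in N$.

We use some standard facts on bimodules ([AP], Chapters 8 and 13). A
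vector $\xi$ is {\it bounded} if $\|x\xi\|,\|\xi x\|\leq c\|x\|_2$ for
some $c$ and all $x\in N$. Then $\xi_0$ is bounded with the same $c$.
Bounded vectors are dense, and they have an $N$-valued inner product,
defined by $\tau((\xi|\eta)x)=\langle \eta x,\xi\rangle$. It satisfies
$\|(\xi|\eta)\|_1\leq\|\xi\|\|\eta\|$. Tensor products are taken over
$N$, so that
$\langle\eta\otimes\kappa_1,\xi\otimes\kappa_2\rangle
=\langle(\xi|\eta)\kappa_1,\kappa_2\rangle$.

If $\xi$ is tracial, then $\phi_\xi(x)=(\xi|x\xi)$ is a {\it Markov
map}, i.e., it is unital, completely positive and $\tau$-preserving.
Every Markov map $\phi$ arises from a cyclic tracial vector $\xi_\phi$,
unique up to isomorphism. We have
$$
\|[y,\xi]\|^2=2\|y\|_2^2-2\re\tau(\phi_\xi(y)y^*). \tag a
$$
If $\eta$ is also tracial, then so is $\xi\otimes\eta$, with
$\phi_{\xi\otimes\eta}=\phi_\eta\circ\phi_\xi$ and
$|\xi\otimes\eta|_F\leq|\xi|_F+|\eta|_F$. A net of tracial vectors
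$\eta_i$, in varying bimodules, is {\it asymptotically central} if
$\|[y,\eta_i]\|\rightarrow0$ for all $y\in N$.

\proclaim{Lemma 4} If $\xi$ is bounded and $\{\eta_i\}_i$ is
asymptotically central, then
$\|P(\xi\otimes\eta_i)-P\xi\otimes P\eta_i\|\rightarrow 0$.
\endproclaim

\noindent
{\it Proof}. The map $\eta\mapsto\xi_0\otimes\eta$ is $B$-bimodular, so
$P(\xi_0\otimes\eta_i)=\xi_0\otimes P\eta_i$. Given $\varepsilon>0$,
choose a convex combination with
$\|\sum_j\lambda_jb_j\xi'b_j^*\|\leq\varepsilon$, where
$b_j\in\Cal U(B)$. Then
$$
\|P(\xi'\otimes\eta_i)\|\leq
\Big\|\sum_j\lambda_j\,b_j\xi'b_j^*\otimes b_j\eta_ib_j^*\Big\|
\leq\varepsilon+\|(\xi'|\xi')\|^{1/2}\max_j\|[b_j,\eta_i]\|,
$$
and the last term tends to $0$.
\hfill $\square$

\proclaim{Lemma 5} There is a projection $z\in\Cal Z$ such that:
\vskip .05in \noindent $(5.1)$. $\forall\varepsilon>0$,
$\exists F\subset N$ finite and $\delta>0$ such that
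$\|\xi'z\|\leq\varepsilon$ for all tracial $\xi$ with $|\xi|_F<\delta$.
\vskip .05in \noindent $(5.2)$. $\|(P\eta_i)(1-z)\|\rightarrow0$ for
some asymptotically central net $\{\eta_i\}_i$.
\endproclaim

\noindent
{\it Proof}. For $\xi$ tracial, put $a(\xi)=(\xi_0|\xi_0)$. Then
$a(\xi)\in Q$ and $0\leq a(\xi)\leq1$. Let $\Lambda$ be the
intersection, over all $F$ and $\delta$, of the weak closures of the
sets $\{a(\xi)\mid |\xi|_F<\delta\}$. It consists of the weak limits of
$a(\xi_i)$ along asymptotically central nets. It is weakly compact and
contains $1$. For $u\in\Cal N$ we have $ua(\xi)u^*=a(u\xi u^*)$, so
$\|ua(\xi)u^*-a(\xi)\|_1\leq2\|[u,\xi]\|$. Hence
$\Lambda\subset\Cal Z$, and in particular $\Lambda$ is commutative.

We claim that $\Lambda$ is closed under products. Let
$a_1,a_2\in\Lambda$, and let $\{\eta_i\}_i$ be asymptotically central
with $a(\eta_i)\rightarrow a_2$. Fix a tracial vector $\xi$. By Lemma 4,
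$$
\|a(\xi\otimes\eta_i)-(P\eta_i\,|\,a(\xi)P\eta_i)\|_1\rightarrow0 .
$$
Also, $[a(\xi),P\eta_i]=P[a(\xi),\eta_i]\rightarrow0$. Thus
$a(\xi\otimes\eta_i)\rightarrow a_2a(\xi)$ weakly. If
$|\xi|_F<\delta$, then $|\xi\otimes\eta_i|_F<\delta$ for large $i$.
Letting $\xi$ run through an asymptotically central net with
$a(\xi)\rightarrow a_1$, we get $a_2a_1\in\Lambda$.

Let $z\in\Lambda$ have minimal trace. For $a\in\Lambda$ we have
$az\in\Lambda$ and $az\leq z$, so $az=z$. Taking $a=z$ shows that $z$ is
a projection. Since $\|\xi'z\|^2=\tau(z(1-a(\xi)))$, and
$\tau(z(1-a))=0$ on $\Lambda$, compactness gives $(5.1)$. Since
$\|\xi_0(1-z)\|^2=\tau(a(\xi)(1-z))$ and $z\in\Lambda$, we get $(5.2)$.
\hfill $\square$

\vskip .1in
\noindent
{\it Proof of} $(1.2)$. The Markov maps on $N$ form a compact Hausdorff
space in the topology of pointwise weak convergence. For $x,y\in N$,
put
$$
f_{x,y}(\phi)=\|P(x\xi_\phi y)(1-z)\| .
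$$
This is the infimum of the norms of the convex combinations of the
vectors $bx\xi_\phi y(1-z)b^*$, $b\in\Cal U(B)$. Each such norm is
continuous in $\phi$, so $f_{x,y}$ is upper semicontinuous.

Fix $\phi$, take $\eta_i$ as in $(5.2)$, and let
$\phi_i=\phi_{\eta_i}\circ\phi$ be the map of $\xi_\phi\otimes\eta_i$.
Then $\phi_i\rightarrow\phi$ and
$\|x(\xi_\phi\otimes\eta_i)y-x\xi_\phi y\otimes\eta_i\|\rightarrow0$. By
Lemma 4,
$$
\limsup_i f_{x,y}(\phi_i)=
\limsup_i\|P(x\xi_\phi y)\otimes(P\eta_i)(1-z)\|=0 .
$$
So the sets $\{f_{x,y}<1/n\}$ are open and dense.

The set $\{\phi\mid|\xi_\phi|_F<\delta\}$ is open by (a), and it
contains $id_N$. By Baire's theorem, given any countable $D\subset N$,
it contains a map $\phi$ with $f_{x,y}(\phi)=0$ for all $x,y\in D$.
Taking $D=\{1\}$ gives the first assertion. If $N$ is separable, take
$D$ to be $\|\cdot\|_2$-dense in the unit ball. The vectors
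$x\xi_\phi y$, $x,y\in D$, are then total in the bimodule of $\phi$,
which gives the second assertion.
\hfill $\square$

\vskip .1in
\noindent
{\it Proof of} $(1.1)$. If $\alpha(\zeta)$ and $\beta(\zeta)$ are
quantities defined on some class of vectors, we write
$\alpha\lesssim\beta$ to mean that
$$
\alpha(\zeta)\leq\beta(\zeta)+K|\zeta|_F^2
$$
for some finite $F\subset N$ and some $K$, both independent of $\zeta$
and of its bimodule. Call a projection $p\in Q$ a {\it Kazhdan
projection} if $\|\zeta'p\|^2\lesssim0$ on the class of all vectors.
Since $\|[p,\zeta']\|\leq\|[p,\zeta]\|$, this is the same as
$\|p\zeta'\|^2\lesssim0$. Subprojections in $Q$ of Kazhdan projections
are Kazhdan, and so are finite orthogonal sums. We must find Kazhdan
projections $p\in\Cal Z$ with $\tau(z(1-p))$ arbitrarily small; then
$pz$ satisfies $(1.1)$.

We may treat the type I and type II$_1$ summands of $N$ separately.
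Indeed, let $c$ be a central projection of $N$. Adding the trace vector
of $L^2(N(1-c))$ to a tracial vector for $Nc$ shows that $zc$ satisfies
$(5.1)$ for $Bc\subset Nc$. By $(5.2)$ for that inclusion, $zc$ lies
under its own projection from Lemma 5. Also,
$\Cal N_{Nc}(Bc)'\cap Nc\subset\Cal Z$. Finally, replacing $\zeta$ by
$c\zeta c$ shows that Kazhdan projections for $Bc\subset Nc$ are Kazhdan
for $B\subset N$.

Suppose $N$ is of type I. Then $id_N$ is a pointwise $\|\cdot\|_2$-limit
of expectations $E_i$ onto finite dimensional subalgebras. For
$\xi=\xi_{E_i}$ and $b$ in the unit ball of $B$, (a) gives
$$
\sqrt2\,\|bz-E_i(bz)\|_2=\|[bz,\xi]\|\leq\|[z,\xi]\|+2\|\xi'z\| .
$$
By $(5.1)$, the unit ball of $Bz$ is totally bounded in $\|\cdot\|_2$.
So $z$ lies under the support of the atomic part of $B$. This support is
the increasing limit of the projections $p_n$, where $p_n$ is the sum of
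the units of trace at least $1/n$ of the matrix summands of $B$. Each
$p_n$ belongs to $\Cal Z$. It is Kazhdan, as one sees by averaging
$\zeta$ over a finite subgroup of $\Cal U(B)$ that spans
$Bp_n\oplus\Bbb C(1-p_n)$.

From now on $N$ is of type II$_1$. Call a vector $\zeta$ {\it symmetric}
if it is fixed by an antiunitary involution $J$ of its bimodule such
that $J(x\kappa y)=y^*J(\kappa)x^*$. Such a $J$ commutes with $P$. For
any $\zeta\in\Cal K$, the vector
$\zeta\oplus\overline\zeta\in\Cal K\oplus\overline{\Cal K}$ is symmetric.

\proclaim{Lemma 6} Let $0<\theta<1$ and $\varepsilon>0$. There exist
$e\in Q$ and $k\in N$, with $0\leq e\leq1$ and $0\leq k\leq4$, having
the following properties. Here $s$ is the support of $e$, and $s_l$,
$l\geq0$, is the spectral projection of $e$ for $(2^{-l-1},2^{-l}]$.
\vskip .05in \noindent $(6.1)$. $sE(k)s\leq\theta s$.
\vskip .05in \noindent $(6.2)$. The spectral projection $p$ of $e^2$
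for $[\theta/2,1]$ satisfies $\tau(z(1-p))\leq\varepsilon$.
\vskip .05in \noindent $(6.3)$.
$\|\zeta'e\|^2\lesssim4\langle k\zeta'e,\zeta'e\rangle$ on the class of
bounded symmetric vectors $\zeta$ that commute with all the $s_l$.
\endproclaim

\noindent
{\it Proof}. By $(5.1)$, there are $F$ and $\delta$ such that
$\tau(z(1-a(\xi)))\leq\theta\varepsilon/2$ for all tracial $\xi$ with
$|\xi|_F<\delta$. Let $\Cal C\subset Q\times\Bbb R$ be the weak closure
of the set of pairs $(a(\xi),|\xi|_F^2)$ with $\xi$ tracial. It is
compact. It is also convex, since we can form the vectors
$\lambda^{1/2}\xi_1\oplus(1-\lambda)^{1/2}\xi_2$. Consider on $\Cal C$
the function
$$
\Psi(a,\sigma)=\tau\big((a-1+\theta)_+^2\big)+\delta^{-2}\sigma .
$$
For $x=x^*\in Q$, the number $\tau(x_+^2)^{1/2}$ is the
$\|\cdot\|_2$-distance from $x$ to the cone $-Q_+$. So $\Psi$ is convex
and weakly lower semicontinuous, and it attains its minimum at some
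$(a,\sigma)$. Since $\Psi(1,0)=\theta^2$, we have $\sigma<\delta^2$, and
therefore $\tau(z(1-a))\leq\theta\varepsilon/2$. Put
$$
d=(a-1+\theta)_+,\qquad e=d^{1/2}.
$$
Then $1-p\leq(2/\theta)(1-a)$, which gives $(6.2)$.

The description as a distance also gives
$\tau((a-1+\theta+x)_+^2)\leq\|d+x\|_2^2$ for $x=x^*\in Q$. Using this
along segments in $\Cal C$ that start at $(a,\sigma)$, we find that every
tracial vector $\xi$ satisfies
$$
\Cal J(\xi):=2\|P(\xi e)\|^2+\delta^{-2}|\xi|_F^2\ \geq\
\mu:=2\tau(da)+\delta^{-2}\sigma . \tag b
$$
Here we used $\|P(\xi e)\|^2=\tau(d\,a(\xi))$.

For $\xi$ tracial, put $g_\xi=(\xi_0|\xi)$ and $k_\xi=(\xi'|\xi')$. Then
$\|g_\xi\|\leq1$ and $0\leq k_\xi\leq4$. Since $\xi'Q\perp\xi_0Q$, we
have $E(g_\xi)=a(\xi)$ and $E(k_\xi)=1-a(\xi)$. Expanding
$(\xi'-\xi/2\,|\,\xi'-\xi/2)\geq0$ gives $\re g_\xi\geq3/4-k_\xi$.

Take a net of tracial vectors $\xi_i$ with
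$(a(\xi_i),|\xi_i|_F^2)\rightarrow(a,\sigma)$, so that
$\Cal J(\xi_i)\rightarrow\mu$. After passing to a subnet, $g_{\xi_i}$,
$k_{\xi_i}$ and $\phi_{\xi_i}(y)$, $y\in F$, converge weakly to elements
$g$, $k$ and $v_y$ of $N$. Put $m=g-g^*$. Then
$$
E(k)=1-a,\quad E(m)=0,\quad \|m\|\leq2,\quad \re g\geq 3/4-k . \tag c
$$
Since $s$ is the spectral projection of $a$ for $(1-\theta,1]$, we get
$(6.1)$. Note that all these elements have been chosen before $\zeta$.

Now let $\zeta\in\Cal K$ be as in $(6.3)$, and put $h=(\zeta|\zeta)$. By
symmetry, $\langle x\zeta,\zeta\rangle=\langle\zeta x,\zeta\rangle
=\tau(hx)$ for $x\in N$. So for small $t>0$ the vector
$$
\eta_t=(1-th)^{1/2}\oplus t^{1/2}\zeta\in L^2(N)\oplus\Cal K
$$
is tracial. For $\xi$ tracial we have
$\xi\otimes\eta_t=\xi(1-th)^{1/2}\oplus t^{1/2}\xi\otimes\zeta$. We
expand $\Cal J(\xi\otimes\eta_t)$ in $t$. The terms $O(t^2)$ below are
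uniform in $\xi$.

For $v,y\in N$, symmetry gives
$\langle\zeta v,y\zeta\rangle=\langle v\zeta,\zeta y\rangle$, whence
$$
\langle[v,\zeta],[y,\zeta]\rangle
=\tau((hv+vh)y^*)-2\tau((\zeta|v\zeta)y^*).
$$
Also, $\phi_{\eta_t}(v)=v+t((\zeta|v\zeta)-(hv+vh)/2)+O(t^2)$. By (a), it
follows that
$$
\|[y,\xi\otimes\eta_t]\|^2=\|[y,\xi]\|^2
+t\re\langle[\phi_\xi(y),\zeta],[y,\zeta]\rangle+O(t^2). \tag d
$$
Next put $\kappa=\zeta e$, so that $\kappa_0=\zeta_0e$ and
$\kappa'=\zeta'e$. We have $\langle\xi he,\xi_0e\rangle=\tau(g_\xi hd)
=\langle dg_\xi\zeta,\zeta\rangle$, so
$$
\|P(\xi\otimes\eta_te)\|^2=\|P(\xi e)\|^2
+t\big(\|P(\xi\otimes\kappa)\|^2-\re\langle dg_\xi\zeta,\zeta\rangle\big)
+O(t^2). \tag e
$$
Since $P(\xi_0\otimes\kappa')=0$ and $P(\xi'\otimes\kappa_0)=0$, we have
$P(\xi\otimes\kappa)=\xi_0\otimes\kappa_0+P(\xi'\otimes\kappa')$. For the
same reason, replacing $\xi$ by $\xi_0$ or by $\xi'$, respectively, does
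not change the inner products of $\xi\otimes\kappa_0$ and of
$\xi\otimes\kappa'$ with $\xi_0\otimes\kappa_0$. Thus
$$
\|P(\xi\otimes\kappa)\|^2\leq\re\langle g_\xi\kappa_0,\kappa_0\rangle
+2\re\langle g_\xi\kappa',\kappa_0\rangle
+\langle k_\xi\kappa',\kappa'\rangle . \tag f
$$
Apply (b) to $\xi_i\otimes\eta_t$ and use (d)--(f). Take the limit in
$i$, then divide by $t$ and let $t\rightarrow0$. This yields
$$
0\leq2X+\delta^{-2}\sum_{y\in F}\re\langle[v_y,\zeta],[y,\zeta]\rangle,
\tag g
$$
where
$$
X=\re\langle g\kappa_0,\kappa_0\rangle+2\re\langle g\kappa',\kappa_0\rangle
+\langle k\kappa',\kappa'\rangle-\re\langle dg\zeta,\zeta\rangle .
$$

We have no control on $\|\zeta_0\|$, so we need to rewrite $X$ in terms
of $\kappa'$ and commutators only. We have
$\langle dg\zeta,\zeta\rangle=\langle g\kappa,\kappa\rangle
+\langle g\zeta,[d,\zeta]\rangle$. Expand $\kappa=\kappa_0+\kappa'$ in the
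first term and use $\re\langle m\kappa',\kappa'\rangle=0$ to get
$$
X=-\langle(\re g-k)\kappa',\kappa'\rangle
+\re\langle m\zeta'd,\zeta\rangle-\re\langle g\zeta,[d,\zeta]\rangle .
$$
Applying $J$ gives
$\langle m\zeta'd,\zeta\rangle=\langle\zeta m,d\zeta'\rangle$, while
$m^*=-m$ gives
$\re\langle m\zeta'd,\zeta\rangle=-\re\langle m\zeta,\zeta'd\rangle$.
Adding these,
$$
2\re\langle m\zeta'd,\zeta\rangle
=\re\langle m\zeta,[d,\zeta']\rangle-\re\langle[m,\zeta],d\zeta'\rangle .
$$
Similarly, $J[d,\zeta]=-[d,\zeta]$ gives
$\re\langle g\zeta,[d,\zeta]\rangle=-\re\langle\zeta g^*,[d,\zeta]\rangle$,
and so
$$
2\re\langle g\zeta,[d,\zeta]\rangle
=\re\langle m\zeta,[d,\zeta]\rangle+\re\langle[g^*,\zeta],[d,\zeta]\rangle .
$$
Finally, $\langle m\zeta_0,[d,\zeta_0]\rangle=0$, because $[d,\zeta_0]$ is
$B$-central and $P(m\zeta_0)=E(m)\zeta_0=0$. Altogether,
$$
\aligned
2X=&-2\langle(\re g-k)\kappa',\kappa'\rangle
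-\re\langle[g^*,\zeta],[d,\zeta]\rangle\\
&-\re\langle[m,\zeta],d\zeta'\rangle-\re\langle m\zeta',[d,\zeta_0]\rangle .
\endaligned \tag h
$$

We estimate the last two terms. By symmetry,
$\|d\zeta'\|=\|\zeta'd\|\leq\|\kappa'\|$. Put
$\omega=[e,\zeta_0]=P[e,\zeta]$, so that $[d,\zeta_0]=e\omega+\omega e$.
Since $\zeta$ commutes with the $s_l$, we have
$\omega=\sum_ls_l\omega s_l$. Thus $e\omega=\omega_1e$, where
$\omega_1=\sum_l(es_l)\omega(e^{-1}s_l)$ has norm at most $2\|\omega\|$.
Hence
$$
|\langle m\zeta',[d,\zeta_0]\rangle|
=|\langle m\kappa',\omega_1+\omega\rangle|\leq6\|\kappa'\|\|[e,\zeta]\| .
$$
Let $F_1=F\cup\{v_y\mid y\in F\}\cup\{g^*,m,d,e\}$. From (c), (g) and
(h) we obtain
$$
\tfrac32\|\kappa'\|^2-4\langle k\kappa',\kappa'\rangle
\leq7\|\kappa'\|\,|\zeta|_{F_1}+(1+\delta^{-2}|F|)\,|\zeta|_{F_1}^2 .
$$
Since $7\|\kappa'\|\,|\zeta|_{F_1}\leq\frac12\|\kappa'\|^2
+25|\zeta|_{F_1}^2$, this proves $(6.3)$.
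\hfill $\square$

\vskip .1in
To absorb the right side of $(6.3)$, we would like to make $k$ small in
norm by averaging over $\Cal U(B)$. Finitely many unitaries may not
suffice for this. So we cut $k$ into pieces and average each piece
separately. We write $\ell(y)$ for the left support of $y\in N$.

\proclaim{Lemma 7} Let $\theta=2^{-46}$. Let $k\in N$ with
$0\leq k\leq4$, and let $s\in Q$ be a projection with
$sE(k)s\leq\theta s$. There exist a countable partition of $s$ into
projections $r_n\in Q$ and countable families $y_\alpha\in Nr_n$,
$u_\alpha\in\Cal U(B)$, $\alpha\in I_n$, such that:
\vskip .05in \noindent $(7.1)$. $\sum_{I_n}y_\alpha^*y_\alpha\leq r_n$
and $r_nkr_n\leq2^{-6}r_n+4\sum_{I_n}y_\alpha^*y_\alpha$.
\vskip .05in \noindent $(7.2)$.
$\sum_{I_n}u_\alpha y_\alpha^*y_\alpha u_\alpha^*\leq2^{-9}r_n$.
\vskip .05in \noindent $(7.3)$.
$\sum_n\sum_{I_n}\tau(\ell(y_\alpha))\leq2\tau(s)$.
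\endproclaim

\noindent
{\it Proof}. It is enough to find one projection $r\leq s$ in $Q$ with
$\tau(r)\geq\tau(s)/2$, together with a family satisfying $(7.1)$ and
$(7.2)$ for $r$ and $\sum\tau(\ell(y_\alpha))\leq\tau(s)$. We then repeat
the construction with $s-r$ in place of $s$, and so on.

Let $f_{11}$ be the spectral projection of $sks$ for $(2^{-6},4]$, so
that $\tau(f_{11})\leq2^{-40}\tau(s)$. We construct decreasing
projections $f_j$, $j\geq11$, by induction. Given $f=f_j$, put
$\gamma_j=2^{-3j-5}$, and let $\rho=\rho_j\in Q$ be the spectral
projection of $E(f)$ for $[0,\gamma_j]$. Then
$\tau(1-\rho_j)\leq\tau(f_j)/\gamma_j$, and
$$
\tau(\rho ufu^*\rho E(f))\leq\gamma_j\tau(f),\quad\forall u\in\Cal U(B).
$$
Now $E(f)$ is in the $\|\cdot\|_2$-closed convex hull of
$\{ufu^*\mid u\in\Cal U(B)\}$. So we can choose $u_i=u_{j,i}\in\Cal U(B)$,
$1\leq i\leq2^j$, one after the other, in such a way that for each $l$,
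$$
\sum_{i<l}\tau(\rho u_ifu_i^*\rho u_lfu_l^*)\leq2(l-1)\gamma_j\tau(f).
$$
The element $x=\sum_{i\neq l}|fu_i^*\rho u_lf|^2\in fNf$ then satisfies
$\tau(x)\leq2^{2j+1}\gamma_j\tau(f)$. Let $f_{j+1}$ be its spectral
projection for $(2^{-j},\infty)$, and put $q_j=f_j-f_{j+1}$. Then
$$
\tau(f_{j+1})\leq\tau(f_j)/16,\qquad q_jxq_j\leq2^{-j}.
$$
Consider the matrix $(q_ju_i^*\rho u_lq_j)_{i,l}$. Each of the $2^j$
columns of its off-diagonal part has norm at most $2^{-j/2}$. So the
off-diagonal part has norm at most $1$, and the matrix has norm at most
$2$. This matrix is $R^*R$, where $R$ is the row $(\rho u_iq_j)_i$.
Hence
$$
\sum_i\rho_ju_{j,i}q_ju_{j,i}^*\rho_j=RR^*\leq2 . \tag i
$$

Put $r=s\wedge\bigwedge_j\rho_j$. Then
$$
\tau(s-r)\leq\sum_{j\geq11}2^{3j+5}\,16^{11-j}\,\tau(f_{11})
=2^{39}\tau(f_{11})\leq\tau(s)/2 .
$$
For $\alpha=(j,i)$, let $y_\alpha=2^{-j/2}q_jr$ and $u_\alpha=u_{j,i}$.
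Then $\sum y_\alpha^*y_\alpha=rf_{11}r$, which gives $(7.1)$. Since $r$
commutes with $B$, (i) gives
$\sum u_\alpha y_\alpha^*y_\alpha u_\alpha^*\leq\sum_{j\geq11}2^{1-j}r
=2^{-9}r$. Finally,
$\sum\tau(\ell(y_\alpha))\leq\sum_j2^j\tau(f_j)\leq2^{12}\tau(f_{11})
\leq\tau(s)$.
\hfill $\square$

\vskip .1in
We can now finish the proof of $(1.1)$. Fix $\varepsilon>0$, and take
$e,k,p$ from Lemma 6 with $\theta=2^{-46}$. Apply Lemma 7 to each $s_l$
and put the resulting families together. This gives a partition
$\{r_n\}_n$ of $s$ that refines $\{s_l\}_l$, and elements
$y_\alpha,u_\alpha$ satisfying $(7.1)$--$(7.3)$. By part $(A.2)$ of the
Proposition in the Appendix, there is a central projection $c\in N$ with
$\tau(1-c)\leq\varepsilon$ and
$$
\sum_\alpha\|cy_\alpha[u_\alpha^*,\zeta]\|^2\lesssim0 . \tag j
$$

Suppose first that $\zeta=c\zeta c$ is bounded, symmetric, and commutes
with all the $r_n$. Then $\zeta'$ also commutes with the $r_n$. Since
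$u_\alpha\in B$, we have
$y_\alpha\zeta'u_\alpha^*=y_\alpha u_\alpha^*\zeta'
-y_\alpha[u_\alpha^*,\zeta]$. So $(7.1)$ and $(7.2)$ give
$$
\align
\langle kr_n\zeta',r_n\zeta'\rangle
&\leq2^{-6}\|r_n\zeta'\|^2+8\sum_{I_n}\|y_\alpha u_\alpha^*\zeta'\|^2
+8\sum_{I_n}\|y_\alpha[u_\alpha^*,\zeta]\|^2\\
&\leq2^{-5}\|r_n\zeta'\|^2+8\sum_{I_n}\|y_\alpha[u_\alpha^*,\zeta]\|^2 .
\endalign
$$
Let $e_1=\sum_l2^{-l}s_l$, so that $e^2\leq e_1^2\leq4e^2$. Write
$e_1=\sum_n\lambda_nr_n$, with $0<\lambda_n\leq1$. By (j),
$$
\langle k\zeta'e,\zeta'e\rangle\leq\|k^{1/2}\zeta'e_1\|^2
=\sum_n\lambda_n^2\langle kr_n\zeta',r_n\zeta'\rangle
\lesssim2^{-5}\|\zeta'e_1\|^2\leq2^{-3}\|\zeta'e\|^2 .
$$
Together with $(6.3)$, this gives
$\|\zeta'e\|^2\lesssim\frac12\|\zeta'e\|^2$. Thus $\|\zeta'e\|^2\lesssim0$,
and hence $\|\zeta'p\|^2\lesssim0$, on this class of vectors.

Next let $\zeta$ be any bounded symmetric vector. Add $1-s$ to the
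partition $\{r_n\}_n$ and put $\tilde\zeta=\sum_nr_nc\zeta cr_n$. This
vector belongs to the class just treated. We have
$|c\zeta c|_F\leq|\zeta|_F$ for every $F$, so $(A.1)$ gives
$\|c\zeta c-\tilde\zeta\|^2\lesssim0$. Consequently
$|\tilde\zeta|_F^2\lesssim0$ for every finite $F$. Since
$$
\|\zeta'pc\|\leq\|\tilde\zeta'p\|+\|c\zeta c-\tilde\zeta\|+\|[c,\zeta]\|,
$$
we get $\|\zeta'pc\|^2\lesssim0$. Passing to
$\zeta\oplus\overline\zeta$ removes the symmetry assumption, and density
removes the boundedness assumption. So $p_1=pc\in Q$ is a Kazhdan
projection, and $\tau(z(1-p_1))\leq2\varepsilon$.

It remains to move $p_1$ into $\Cal Z$. Let $q$ be the spectral
projection of $E_{\Cal Z}(p_1)$ for $[1/2,1]$. Since $z\in\Cal Z$, we
have $\tau(z(1-q))\leq2\tau(z(1-p_1))\leq4\varepsilon$. Take a maximal
family of pairs $(f_n,w_n)$ with the following properties: the $f_n$ are
non-zero mutually orthogonal projections of $Q$ under $q(1-p_1)$; the
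$w_n$ belong to $\Cal N$; and the $w_nf_nw_n^*$ are mutually orthogonal
and lie under $qp_1$. Put
$$
f'=q(1-p_1)-\sum_nf_n,\qquad f''=qp_1-\sum_nw_nf_nw_n^* .
$$
Then $E_{\Cal Z}(f'')-E_{\Cal Z}(f')=q(2E_{\Cal Z}(p_1)-1)\geq0$. If
$f'\neq0$, it follows that $\tau(f''E_{\Cal Z}(f'))>0$, so
$f''wf'w^*\neq0$ for some $w\in\Cal N$. The left and right supports of
this element are conjugate by a unitary of $Q$. As
$\Cal U(Q)\subset\Cal N$, this contradicts maximality. Thus
$\sum_nf_n=q(1-p_1)$.

By $(A.2)$, there is a central projection $c_1\in N$ with
$\tau(1-c_1)\leq\varepsilon$ and
$\sum_n\|c_1f_n[w_n^*,\zeta]\|^2\lesssim0$. Since $P$ commutes with left
multiplication by $Q$ and with conjugation by $\Cal N$, we have
$\|c_1f_n[w_n^*,\zeta']\|\leq\|c_1f_n[w_n^*,\zeta]\|$. Therefore
$$
\|c_1q\zeta'\|^2\leq\|p_1\zeta'\|^2+\sum_n\|c_1f_n\zeta'\|^2
\lesssim\|p_1\zeta'\|^2+2\sum_n\|f_nw_n^*\zeta'\|^2\leq3\|p_1\zeta'\|^2 .
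$$
So $c_1q\in\Cal Z$ is a Kazhdan projection with
$\tau(z(1-c_1q))\leq5\varepsilon$. This proves $(1.1)$.

\vskip .05in
We turn to the remaining assertions of the theorem. Let $z_1\in\Cal Z$
be any projection satisfying $(1.2)$, and let $p$ be a Kazhdan
projection. For the vectors $\xi$ given by $(1.2)$ we have
$\tau(p(1-z_1))=\|\xi'p(1-z_1)\|^2$, and this can be made arbitrarily
small. So $p\leq z_1$. Hence a projection satisfying both $(1.1)$ and
$(1.2)$ is the supremum of all Kazhdan projections, which proves
uniqueness.

If $B\subset N$ is rigid, then $(0.1)$ and $(1.2)$ give $z=1$.
Conversely, let $z=1$ and take $p,F,K$ as in $(1.1)$. If $\xi$ is
$\delta$-tracial and $\|[y,\xi]\|\leq\delta$ for $y\in F$, then
$$
\|\xi'\|\leq\|\xi'p\|+\|\xi(1-p)\|\leq K\delta+(\varepsilon+\delta)^{1/2},
$$
which gives $(0.1)$.
\hfill $\square$

\vskip .1in
\noindent
{\it Proof of Corollary 2}. We make two observations about corners.

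First, let $p\in\Cal Z$ be a Kazhdan projection. After cutting $p$ by a
central projection of $N$ of trace as close to $1$ as we like, we may
assume that its central support is a finite sum $\sum_iv_iv_i^*$, where
the $v_i$ are partial isometries with $v_1=p$ and $v_i^*v_i\leq p$. We
claim that $Bp\subset pNp$ then satisfies $(0.3)$. Any $pNp$-bimodule
$\Cal K$ has the form $p\Cal Hp$, where
$\Cal H=L^2(N)p\otimes_{pNp}\Cal K\otimes_{pNp}pL^2(N)$. For
$\zeta\in\Cal K$, put $\xi=\sum_iv_i\zeta v_i^*$. Then
$$
p\xi p=\zeta,\qquad [y,\xi]=\sum_{i,j}v_i[v_i^*yv_j,\zeta]v_j^*,
\quad\forall y\in N .
$$
The $Bp$-central vectors of $\Cal K$ are exactly the $B$-central vectors
of $p\Cal Hp$. So the distance from $\zeta$ to them is $\|p\xi'p\|$, and
the claim follows.

Second, let $0\neq p\in Q$ be a projection and let $\xi$ be a vector in
an $N$-bimodule $\Cal H$. Then $[y,p\xi p]=p[y,\xi]p$ for $y\in pNp$, and
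$\|p\xi p-\xi p\|\leq\|[p,\xi]\|$. So if $Bp\subset pNp$ satisfies
$(0.3)$, then $p$ is Kazhdan and $p\leq z$. If $Bp\subset pNp$ is only
weakly rigid, we apply $(0.2)$ to $p\xi p/\|p\xi p\|$. This shows that
$B\subset N$ satisfies $(0.2)$, with the non-zero central vector lying in
$p\Cal Hp$.

Now if $B\subset N$ is weakly rigid, then $z\neq0$ by $(1.2)$. By $(1.1)$
and the first observation, some non-zero corner satisfies $(0.3)$. The
converse follows from the second observation. In the same way, $(2.3)$
is equivalent to $z=1$, and hence to $(2.1)$.

If $z=1$, then every non-zero projection $p\in\Cal Z$ dominates a
non-zero Kazhdan projection in $\Cal Z$. The two observations, the second
one applied inside $pNp$, give $(2.2)$. Conversely, assume $(2.2)$ and
$z\neq1$. The second observation with $p=1-z$ contradicts $(1.2)$. The
last statement of the corollary holds because $\Cal Z\subset B'\cap N$.
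\hfill $\square$

\vskip .1in
\noindent
{\it Proof of Corollary 3}. If $\Cal Z$ is finite dimensional, then $p=z$
in $(1.1)$ for small $\varepsilon$. So $z=1$ gives $(0.3)$. If
$\Cal Z=\Bbb C$ and $N$ is separable, then $(0.2)$ gives $z\neq0$ by
$(1.2)$, so $z=1$.
\hfill $\square$

\vskip .1in
\noindent
{\bf Remarks 8}. $1^\circ$. The corners in Theorem 1 and Corollary 2 are
necessary. If $R$ is the hyperfinite II$_1$ factor and $p\neq0,1$ is a
projection in $R$, then $\Bbb Cp\oplus(1-p)R(1-p)\subset R$ is weakly
rigid but not rigid. The inclusion $B=N=\ell^\infty(\Bbb N)$ is rigid but
fails $(0.3)$. Indeed, given $F$, there are $i\neq j$ at which the
elements of $F$ take arbitrarily close values. The one-dimensional
bimodule given by evaluation at $i$ on the left and at $j$ on the right
has no non-zero central vector.

The last example also shows that, in the theorem of ([PP]), $F$ and
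$\delta$ must be allowed to depend on $\varepsilon$, as in condition
$(1.2')$ of the arXiv version. Let $t_n$ be the mass of $\tau$ at $n$.
For large $n$, consider the coupling of $\tau$ with itself that exchanges
the mass $t_n$ between $1$ and $n$ and is diagonal elsewhere. These
couplings give an asymptotically central sequence of tracial vectors, but
the $n$-th bimodule has no $\varepsilon$-tracial central vector for
$\varepsilon<t_n$.

$2^\circ$. By (a), condition $(0.3)$ implies that every Markov map $\phi$
satisfies
$$
\re\tau((b-\phi(b))b^*)\leq4K^2\max_{y\in F}\re\tau((y-\phi(y))y^*)
$$
for all $b$ in the unit ball of $B$. So if the Dirichlet form of a
symmetric Markov semigroup is finite on $F$, then it is finite and
bounded on the unit ball of $B$. By Corollary 3, this applies to every
rigid inclusion with $\dim\Cal Z<\infty$. For $B=N$, compare ([Pe],
Theorem 3.2).

$3^\circ$. We leave two points open. The first is whether a rigid
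inclusion satisfies $(0.3)$ with no cut-down when $N$ is a factor and
$\Cal Z$ is infinite dimensional.

The second is whether separability can be dropped from Corollary 2. We
used it only through the last sentence of $(1.2)$. Thus
$(2.1)\Leftrightarrow(2.3)$ holds for all $N$, and so does the whole
corollary if the conclusion of $(0.2)$ is strengthened to $P\xi\neq0$. The
theorem of ([PP]) is stated without separability, and we do not recover
its non-separable case. The reduction used there goes through induced
bimodules. We were unable to adapt it, because a central vector in an
induced bimodule need not come from the original one.

\head Appendix\endhead

We prove here the two estimates that allowed us to replace countable
families by finite sets. They do not involve $B$. The symbol $\lesssim$
has the same meaning as above, on the class of all vectors. We use
Kazhdan's theorem that $\Gamma=SL(3,\Bbb Z)$ has property (T), in the
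following form ([K]; [BHV], Chapter 1). There exist a finite set
$S\subset\Gamma$ and $K_0>0$ such that, in any unitary representation
$\sigma$ of $\Gamma$, the distance from a vector $\zeta$ to the fixed
vectors is at most $K_0\max_{g\in S}\|\sigma(g)\zeta-\zeta\|$.

\proclaim{Proposition} Let $(N,\tau)$ be of type {\rm II}$_1$.
\vskip .05in \noindent $(A.1)$. If $\{e_n\}_n$ is a countable partition
of $1$ into projections of $N$, then
$$
\sum_n\|[e_n,\zeta]\|^2=2\Big\|\zeta-\sum_ne_n\zeta e_n\Big\|^2\lesssim0 .
$$
\noindent $(A.2)$. Let $y_\alpha\in N$ and $w_\alpha\in\Cal U(N)$ be
countable families such that
$$
\sum_\alpha\tau(\ell(y_\alpha))<\infty,\quad
\sum_\alpha y_\alpha^*y_\alpha\leq1,\quad
\sum_\alpha w_\alpha^*y_\alpha^*y_\alpha w_\alpha\leq1 .
$$
For every $\varepsilon>0$ there is a central projection $c\in N$ with
$\tau(1-c)\leq\varepsilon$ and
$\sum_\alpha\|cy_\alpha[w_\alpha,\zeta]\|^2\lesssim0$.
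\endproclaim

\noindent
{\it Proof}. The two expressions in $(A.1)$ both equal
$2\sum_{n\neq l}\|e_n\zeta e_l\|^2$. We may assume that all $e_n$ are
non-zero. Since $\Gamma$ is infinite and residually finite, it has
infinitely many pairwise inequivalent finite dimensional irreducible
representations $\pi_n$. Each $e_nNe_n$ is of type II$_1$, so it contains
unital matrix algebras of every size. We can therefore realize $\pi_n$ in
$\Cal U(e_nNe_n)$. Let $\pi=\bigoplus_n\pi_n:\Gamma\rightarrow\Cal U(N)$.
Then $e_n\in\pi(\Gamma)''$, because $e_n$ is an isotypic projection of
$\pi$.

Apply Kazhdan's theorem to $\sigma(g)\zeta=\pi(g)\zeta\pi(g)^*$. We get a
vector $\zeta_1$ that commutes with $\pi(\Gamma)$, hence with all $e_n$,
and satisfies $\|\zeta-\zeta_1\|\leq K_0|\zeta|_{\pi(S)}$. Since
$\|\zeta-\sum_ne_n\zeta e_n\|\leq\|\zeta-\zeta_1\|$, this proves $(A.1)$.

To prove $(A.2)$, let $T$ be the center-valued trace of $N$. The series
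$\sum_\alpha T(\ell(y_\alpha))$ converges in $L^1$. So there are a central
projection $c$ with $\tau(1-c)\leq\varepsilon$ and a cofinite set of
indices $I$ such that $c\sum_IT(\ell(y_\alpha))\leq1$. The finitely many
indices outside $I$ are handled by adding the corresponding $w_\alpha$ to
the finite set. For $\alpha\in I$, comparison of projections gives partial
isometries $v_\alpha$ with $v_\alpha^*v_\alpha=c\,\ell(y_\alpha)$ and with
mutually orthogonal ranges $e_\alpha=v_\alpha v_\alpha^*$. The sums
$$
Y=\sum_Iv_\alpha y_\alpha,\qquad Z=\sum_Iv_\alpha y_\alpha w_\alpha
$$
converge strongly to contractions in $N$, and
$e_\alpha Z=e_\alpha Yw_\alpha$. Taking the commutator of this identity
with $\zeta$ gives
$$
e_\alpha Y[w_\alpha,\zeta]=[e_\alpha,\zeta](Z-Yw_\alpha)
+e_\alpha[Z,\zeta]-e_\alpha[Y,\zeta]w_\alpha .
$$
The left side has norm $\|cy_\alpha[w_\alpha,\zeta]\|$. Therefore
$$
\sum_I\|cy_\alpha[w_\alpha,\zeta]\|^2\leq12\sum_I\|[e_\alpha,\zeta]\|^2
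+3\|[Z,\zeta]\|^2+3\|[Y,\zeta]\|^2 .
$$
We conclude by applying $(A.1)$ to the $e_\alpha$ and $1-\sum_Ie_\alpha$.
\hfill $\square$

\head References\endhead

\item{[AP]} C. Anantharaman, S. Popa: ``An introduction to II$_1$
factors'', book manuscript.

\item{[BHV]} B. Bekka, P. de la Harpe, A. Valette: ``Kazhdan's property
(T)'', New Mathematical Monographs {\bf 11}, Cambridge Univ. Press (2008).

\item{[CJ]} A. Connes, V.F.R. Jones: {\it Property} (T) {\it for von
Neumann algebras}, Bull. London Math. Soc. {\bf 17} (1985), 57-62.

\item{[HJK]} B. Hayes, D. Jekel, S. Kunnawalkam Elayavalli: {\it Property}
(T) {\it and strong $1$-boundedness for von Neumann algebras},
arXiv:2107.03278.

\item{[I]} A. Ioana: {\it Relative property} (T) {\it for the
subequivalence relations induced by the action of $SL_2(\Bbb Z)$ on
$\Bbb T^2$}, arXiv:0901.1874.

\item{[Jo]} P. Jolissaint: {\it On property} (T) {\it for pairs of
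topological groups}, Enseign. Math. {\bf 51} (2005), 31-45.

\item{[K]} D. Kazhdan: {\it Connection of the dual space of a group with
the structure of its closed subgroups}, Funct. Anal. Appl. {\bf 1} (1967),
63-65.

\item{[KP]} D. Kerr, M. Pichot: {\it Asymptotic abelianness, weak mixing,
and property} T, J. Reine Angew. Math. {\bf 623} (2008), 213-235.

\item{[N]} E.M. Nikishin: {\it Resonance theorems and superlinear
operators}, Russian Math. Surveys {\bf 25} (1970), no. 6, 125-187.

\item{[Pe]} J. Peterson: {\it A $1$-cohomology characterization of
property} (T) {\it in von Neumann algebras}, Pacific J. Math. {\bf 243}
(2009), 181-199.

\item{[PP]} J. Peterson, S. Popa: {\it On the notion of relative property}
(T) {\it for inclusions of von Neumann algebras}, J. Funct. Anal.
{\bf 219} (2005), 469-483. Numbering as in arXiv:math/0402417.

\item{[P1]} S. Popa: {\it On a class of type} II$_1$ {\it factors with
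Betti numbers invariants}, Ann. of Math. {\bf 163} (2006), 809-899.

\item{[S]} J.-L. Sauvageot: {\it Quantum Dirichlet forms, differential
calculus and semigroups}, Lecture Notes in Math. {\bf 1442}, Springer
(1990), 334-346.

\item{[T]} H. Tan: {\it Spectral gap characterizations of property} (T)
{\it for} II$_1$ {\it factors}, arXiv:2202.06089.

\item{[W]} S. Wassermann: {\it $C^*$-algebras associated with groups with
Kazhdan's property} T, Ann. of Math. {\bf 134} (1991), 423-431.

\enddocument
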